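# The exact line of phase separation in irradiated binary systems with mobile dislocations and a fluctuating ballistic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decomposition of an irradiated binary system with mobile dislocations is studied without linear or mean-field approximations. The solute mobility is constant, and the ballistic flux contains a spatially correlated noise. For weak ballistic noise and a potential of bounded curvature, we prove that the stationary variance of the composition survives the thermodynamic limit and the subsequent removal of thermal noise if and only if an explicit effective temperature is negative. The ballistic noise therefore decomposes alloys that the regular flux keeps homogeneous. Mobile dislocations make the transition line independent of the misfit, but delay the initial growth. Beyond the line, no noise intensity restores a solid solution with variance of thermal order.

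PACS: 05.40.Ca, 64.75.Op, 05.70.Ln

## 1. Introduction

The phase stability of an alloy under sustained irradiation is set by a competition between thermal diffusion and forced atomic relocations. Martin showed that the relocations act as an increase of the effective temperature [1]. When their range is finite, they can also stabilize composition patterns [2].

Dislocations change this balance by relieving coherency strains. A continuum model coupling their density to the composition was studied in references [3, 4], where a crossover of the growth law from $t^{1/2}$ to $t^{1/3}$ was found. Hoyt and Haataja added irradiation and showed that mobile dislocations allow decomposition above the coherent spinodal [5].

A stochastic ballistic flux was introduced in reference [6] and applied to phase separation in reference [7]. Kharchenko, Schokotova, Bashtova and Lysenko combined it with the dislocation mechanism [8]. Using linear analysis, mean-field theory and simulations, they found that the correlated noise induces decomposition and that dislocations delay ordering. Their mean-field phase diagram is reentrant. Vacancy kinetics was considered later [9].

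Noise-induced phase separation itself was predicted by García-Ojalvo *et al.* [10], who located the transition from linearized moments. A mean-field theory followed [11]. These methods do not determine the true transition. Under multiplicative noise, moments can grow through rare realizations while typical ones decay, and different moments can have different thresholds [12, 13]. Rigorous results on typical growth rates [14, 15] and on escape from an unstable state [16, 17] concern a fixed finite domain. They do not exclude that the decomposed volume fraction vanishes in a large sample. Moreover, the present equations are of fourth order and have no comparison principle.

In this work we obtain the transition line of the nonlinear stochastic model of reference [8], taken with constant mobility, in the thermodynamic limit. We use logarithmic Lyapunov functions in the sense of Khasminskii [13], complex wave vectors as in the theory of front propagation [18], and a convex weight of the Carleman type. The idea that noise regenerates long waves from short ones also appears in references [14, 15]. The new elements are a Lyapunov function whose bounds do not depend on the number of modes, and its localization in space.

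Section 2 introduces the model and states the results. Section 3 treats the homogeneous state and its response to thermal noise. Section 4 proves decomposition in the thermodynamic limit, and section 5 concludes. Technical derivations are given in the appendices.

## 2. Model

Consider a periodic cubic lattice with $N=n^d$ sites and unit mesh. The composition $\psi$ and the dislocation field $\phi$ are defined on sites and have zero spatial means. The difference operator $\nabla$ maps site fields to fields on bonds $b$ with centres $\mathbf r_b$, and $\Delta=-\nabla^\top\nabla$. Scalar products and norms are Euclidean. The equations of reference [8] with unit mobility are

$$
\begin{aligned}
\partial_t\psi&=\Delta[f'(\psi)-\Delta\psi]+\alpha\phi-\nabla^\top[(D_{\rm b}+\zeta)\nabla\psi]+\nabla^\top\xi,\\
\partial_t\phi&=-m(\phi+\alpha\Delta\psi-e\Delta\phi).
\end{aligned}\tag{2.1}
$$

Here $\alpha>0$ is the misfit coupling, $m>0$ the dislocation mobility, $e\ge0$ the core energy and $D_{\rm b}>0$ the ballistic diffusion coefficient. The independent centred Gaussian noises are understood in the Stratonovich sense, with

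$$
\langle\zeta_b(t)\zeta_{b'}(t')\rangle=g\,\mathsf C_{bb'}\delta(t-t'),\qquad
\langle\xi_b(t)\xi_{b'}(t')\rangle=2\theta\,\delta_{bb'}\delta(t-t').\tag{2.2}
$$

We write $g=2D_{\rm b}\sigma^2$ and take $0<\theta\le1$ unless $\theta=0$ is specified. The noise $\zeta$ is placed on bonds, as the form of the flux prescribes. The appendices of reference [8] use the on-site form $\Delta(\zeta\psi)$ instead.

The matrix $\mathsf C$ is translation invariant and has unit diagonal. On collinear and perpendicular adjacent bonds it equals $C_\parallel,C_\perp\in[0,1]$, respectively. Its eigenvalues lie between positive constants $c_-\le1\le c_+$ independent of $N$. For large $n$, the Gaussian correlator $\exp(-|\mathbf r_b-\mathbf r_{b'}|^2/2r_{\rm c}^2)$ has these properties, since its lattice Fourier transform is strictly positive.

We take $f'(\psi)=(\alpha^2-1)\psi+F(\psi)$. Here $F=\psi^3$ for $|\psi|\le\psi_*$, and $F$ is continued along its tangents beyond that range. The level $\psi_*$ is arbitrary, subject to $\psi_*^2\ge2+5dg$. The potential is thus unchanged in the physical range $|\psi|\le1$, and $\psi_*=\infty$ gives the pure quartic.

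The Itô form of the first equation is (appendix A)

$$
{\rm d}\psi=[(\epsilon+\alpha^2)\Delta\psi-B\psi+\alpha\phi+\Delta F(\psi)]{\rm d}t-\nabla^\top(\nabla\psi\,{\rm d}W)+\sqrt{2\theta}\,\nabla^\top{\rm d}\widetilde W.\tag{2.3}
$$

Here $W$ has covariance $g\mathsf Ct$, $\widetilde W$ is a standard Wiener process, and the effective temperature is

$$
\epsilon=D_{\rm b}-1-g(1-C_\parallel).\tag{2.4}
$$

With $z_\mu=2\sin(k_\mu/2)$, the symbols of $-\Delta$ and $B$ are

$$
K=\sum_\mu z_\mu^2,\qquad B=K^2-\frac g2\Big[C_\parallel\sum_\mu z_\mu^4+C_\perp\Big(K^2-\sum_\mu z_\mu^4\Big)\Big].\tag{2.5}
$$

For real $k$, one has $(1-g/2)K^2\le B\le K^2$.

As in references [8, 10], the order parameter is $J=\langle\psi^2\rangle$, averaged over sites in a stationary state. Averaging such a state over translations leaves $J$ unchanged, so we may assume it translation invariant. The following statements hold for every stationary state. The positive constants $c,C,n_0$ never depend on $N$ or $\theta$.

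**(I)** *If $g<1$ and $\epsilon\ge0$, the stationary state is unique and attracts all solutions, and $J(J+\epsilon)\le\theta$.*

**(II)** *If $\epsilon<0$, then for any $g$ one has $J\ge c\sqrt\theta$ for $n\ge n_0$.*

**(III)** *There is $g_0>0$, depending only on $d,\alpha,m,e,c_\pm$, with the following property. If $0<g\le g_0$, $\epsilon<0$ and $\psi_*<\infty$, then*

$$
J\ge c\qquad\text{whenever } n\ge C\ln(2/\theta).\tag{2.6}
$$

*For $\psi_*=\infty$, one has $J\ge c/\ln^d(2/\theta)$ for $n\ge n_0$.*

Statement (III) is the main result. It is essential that $g_0$ does not depend on $\epsilon$, because the noise-induced region has $|\epsilon|\le g$.

## 3. The homogeneous state and the transition line

### 3.1. Stability of the nonlinear system

Put $\phi=\Delta\chi$, with $\chi$ of zero mean, and consider the standard norm for conserved dynamics,

$$
\mathcal H=\psi\cdot(-\Delta)^{-1}\psi+\|\chi\|^2/m .
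$$

Let $\mathcal L$ denote the generator of the process. The drift contributes

$$
-2\big[\psi\cdot F+\epsilon\|\psi\|^2+\psi\cdot(B/K)\psi+\|\chi+\alpha\psi\|^2+e\|\nabla\chi\|^2\big]
$$

to $\mathcal{LH}$. The ballistic noise contributes $g\nabla\psi\cdot(\mathsf C\circ P)\nabla\psi$. Here $\circ$ is the entrywise product and $P=\nabla(-\Delta)^{-1}\nabla^\top$ is an orthogonal projector. By Schur's theorem (appendix A), $\mathsf C\circ P\le\mathsf C\circ\mathbf 1=\mathbf 1$. The thermal noise contributes $2\theta(N-1)$. Hence

$$
\mathcal{LH}\le-2\big[\psi\cdot F+\epsilon\|\psi\|^2+(1-g)\|\nabla\psi\|^2+\|\chi+\alpha\psi\|^2\big]+2\theta N.\tag{3.1}
$$

We have $\psi F\ge s^2\psi^2-s^4$ for any $s\le\psi_*$. Also, $\epsilon\ge-1-g$ and $\|\nabla\psi\|^2\le4d\|\psi\|^2$. Taking $s^2=2+5dg$, we see that the bracket is at least $\|\psi\|^2+\|\chi+\alpha\psi\|^2-CN$.

The Lyapunov criterion [13, 19] now applies. It gives global solutions and a stationary distribution, and shows that the mean of the bracket in any stationary state is at most $\theta N$. Thus $J$, $\langle\chi^2\rangle$ and $\langle\psi F\rangle$ are bounded uniformly in $N$, and

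$$
\langle\psi F\rangle\le CJ+\theta,\qquad J(J+\epsilon)\le\theta\quad\text{if } g\le1.\tag{3.2}
$$

The second bound uses Jensen's inequality. Indeed, $\psi F$ is convex in $\psi^2$, so $\langle\psi F\rangle\ge J\min(J,\psi_*^2)$. The case $J>\psi_*^2$ is impossible because $\psi_*^2+\epsilon\ge1$.

Apply the same computation to the difference of two solutions driven by the same noises. The thermal term cancels, and $\delta\psi\cdot\delta F\ge0$. For $g<1$ and $\epsilon\ge0$, the bracket then dominates a positive multiple of $\mathcal H$ on each finite lattice. The difference decays exponentially in mean square, which proves (I).

### 3.2. Response to thermal noise

Let $\epsilon<0$. The linear part of the Itô drift acts on the Fourier components of $(\psi,\alpha\phi)$ through

$$
L(k)=\begin{pmatrix}-(\epsilon+\alpha^2)K-B&1\\ m\alpha^2K&-m(1+eK)\end{pmatrix}.\tag{3.3}
$$

In the variables $(\psi,\chi)$, this is a gradient flow with kinetic coefficients $K$ and $m$. Its eigenvalues are therefore real, and the smaller is at most $-m(1+eK)$. For the larger one, the Rayleigh quotient at $\chi=-\alpha\psi$ gives

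$$
\lambda_k\ge\frac{|\epsilon|K-(1+\alpha^2e)K^2}{1+\alpha^2K/m}.\tag{3.4}
$$

Fix a smooth, real, even function $\hat\gamma\not\equiv0$ supported where $\lambda_k>0$, and define

$$
\gamma_t(\mathbf r)=N^{-1}\sum_k\hat\gamma(k)\,{\rm e}^{-\lambda_kt+{\rm i}k\cdot\mathbf r}.
$$

All $k$-derivatives of $\hat\gamma\,{\rm e}^{-\lambda_kt}$ decay exponentially in $t$. By Poisson summation, $\sum_{\mathbf r}|\gamma_t|\le C{\rm e}^{-ct}$ uniformly in $N$.

Let $y$ have Fourier components $\psi_k+\alpha\phi_k/[\lambda_k+m(1+eK)]$ on the support of $\hat\gamma$. This is the amplitude of the unstable mode, so the linear drift cancels in ${\rm d}(\gamma_t\cdot y_t)$. In a stationary state, $\gamma_t\cdot y_t\to0$ in mean square. Therefore

$$
0=\gamma_0\cdot y_0+\int_0^\infty\!\Delta\gamma_t\cdot F\,{\rm d}t-\int_0^\infty\!\nabla\gamma_t\cdot(\nabla\psi\,{\rm d}W)+G,\qquad
G=\sqrt{2\theta}\int_0^\infty\!\nabla\gamma_t\cdot{\rm d}\widetilde W .
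$$

The variable $G$ is Gaussian, with variance at least $c\theta$ for $n\ge n_0$. Multiply the identity by $\operatorname{sign}G$ and average. The first term vanishes by independence. The third vanishes because $W$ remains a Wiener process after conditioning on $\widetilde W$. Hence $c\sqrt\theta\le\langle|F|\rangle$.

Since $F^2/\psi^2\le\psi F$, the Cauchy–Schwarz inequality and equation (3.2) give $c\theta\le J(CJ+\theta)$. This proves (II).

## 4. Phase separation in the thermodynamic limit

### 4.1. Stability analysis

From now on, $\epsilon<0$ and $0<g\le1$. Introduce the bond fields

$$
w=\nabla\psi,\qquad u=\alpha\nabla\phi,\qquad v=\sqrt{2\theta/g},
$$

and put $U=(w,u,v)$ and $\Pi=\nabla\nabla^\top$. On a bond $b=(i,i')$ we have $\nabla F=a_bw_b$, where

$$
0\le a_b\le3\max(\psi_i^2,\psi_{i'}^2),\qquad a_b\le3\psi_*^2 .
$$

The dynamics becomes

$$
{\rm d}\binom wu=L\binom wu{\rm d}t+\binom{\Pi\,[-aw\,{\rm d}t-w\,{\rm d}W+\sqrt g\,v\,{\rm d}\widetilde W]}{0},\qquad{\rm d}v=0.\tag{4.1}
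$$

Here $L$ acts separately on bonds of each direction. For $a=0$, this system is linear and homogeneous in $U$. We consider it for arbitrary bond fields $w,u,v$.

For $\eta\in\mathbb R^d$, define $L_\eta$ and $\Pi_\eta$ by multiplying the finite-range kernels of $L$ and $\Pi$ by ${\rm e}^{-\eta\cdot(\mathbf r_b-\mathbf r_{b'})}$. Their symbols are $L(p)$ and $z_\mu(p)z_{\mu'}(p)$, with $p=k-{\rm i}\eta$. Let $\mathcal L_\eta$ be the generator of system (4.1) with these operators and $a=0$.

Denote by $\lambda(\eta)$ the largest real part of an eigenvalue of $L(k-{\rm i}\eta)$ over all real $k$. Appendix B shows that

$$
\lambda(\eta)\ge c\,\omega^2,\qquad\omega=|\epsilon|+4\sum_\mu\sinh^2(\eta_\mu/2),\tag{4.2}
$$

with $c$ independent of $g,\epsilon,\eta$. Thus steep profiles are amplified faster than flat ones.

Appendix C converts this property of the mean field $\langle U\rangle$ into a property of individual realizations. For each small $\delta>0$, there is $g_0(\delta)$, independent of $\epsilon$ and $\eta$, such that the following holds. For $g\le g_0(\delta)$ and $n\ge n_0(\epsilon,\delta)$, there are functions $V_\eta(U)$, smooth for $U\ne0$, satisfying

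$$
\mathcal L_\eta V_\eta-V_\eta'\cdot(\Pi_\eta(aw),0,0)\ge2\lambda(\eta)-1226\,\delta\omega^2-C_*\max_ba_b^2\tag{4.3}
$$

for every bond field $a$. The constant $C_*$ depends on neither $\eta$ nor $N$. For $\eta$ in a bounded set, uniformly in $N$,

$$
\big|V_\eta-\ln\|U\|^2\big|\le C,\qquad\|V_\eta'\|\le\frac C{\|U\|},\qquad\|V_\eta''\|\le\frac C{\|U\|^2}.\tag{4.4}
$$

As a first application, consider the linearized system at $\theta=0$. The martingale part of $V_0(U_t)$ has a bounded variance rate, so it is $o(t)$ almost surely. Also, ${\rm e}^{-\Lambda t}Y(U_t)$, defined in appendix C, is a positive supermartingale and is almost surely bounded. For any nonzero initial state, we obtain with probability one

$$
\lambda(0)-613\,\delta\epsilon^2\le\liminf_{t\to\infty}\frac{\ln\|U_t\|}t\le\limsup_{t\to\infty}\frac{\ln\|U_t\|}t\le\lambda(0)+\frac{\delta\epsilon^2}2.\tag{4.5}
$$

Expansion (B.3) gives

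$$
\lambda(0)=\frac{\epsilon^2}{4(1+\alpha^2e)}\,[1+O(g+|\epsilon|)].\tag{4.6}
$$

Hence, for weak noise near the line, dislocations reduce the growth rate of almost every realization by the factor $1+\alpha^2e$, to leading order. This quantifies, for the initial stage, the delay reported in reference [8]. Equation (4.5) also holds for the mobility $1-\psi^2$ used there, since the linearization is the same.

### 4.2. The stationary order parameter

Fix $\delta$ so that $1226\,\delta\omega^2\le\lambda(\eta)$ for all $\epsilon$ and $\eta$. This is possible by equation (4.2), and it fixes $g_0$. Put $\lambda_0=\inf_\eta\lambda(\eta)>0$.

Let $\psi_*<\infty$. By equation (4.2), we can choose $\eta_*$ so large that

$$
\lambda(\eta)\ge\lambda_0+9C_*\psi_*^4\qquad\text{if }\max_\mu|\eta_\mu|=\eta_*.\tag{4.7}
$$

At this steepness, the linear amplification overcomes any possible nonlinear damping. We now use a weight that is flat near the origin and has this steepness outside a fixed box.

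Take coordinates in $(-n/2,n/2]^d$ and a small $h>0$. Define $\Phi(\mathbf r)=\sum_\mu\varphi(r_\mu)$, where $\varphi$ is even, $\varphi(0)=0$ and $\varphi'(x)=\min(hx,\eta_*)$ for $x\ge0$. Put $R=\eta_*/h$ and assume $n\gg R$. For each site $j$, set

$$
\eta_j=\operatorname{grad}\Phi(j),\qquad\rho_j(b)=\exp\big[-\Phi(\mathbf r_b)-\sqrt h\,|\mathbf r_b-j|\big],\qquad U_j=\rho_jU,
$$

with distances measured on the torus. Until $h$ is fixed, the constants $C$ are independent of $h$.

The field $U_j$ obeys system (4.1) with $L$ and $\Pi$ conjugated by $\rho_j$. The conjugated operators have finite range and bounded entries. In column $b$, they differ from $L_{\eta_j}$ and $\Pi_{\eta_j}$ by at most $C\vartheta_j(b)$, where

$$
\vartheta_j(b)=\sqrt h+h|\mathbf r_b-j|+\mathbf 1_{\mathcal F}(b).
$$

The far region $\mathcal F=\{\max_\mu|r_\mu|\ge n/4\}$ contains the kink of $\Phi$ at the cell boundary.

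By equation (4.4), these differences change the drift of $V_{\eta_j}(U_j)$ by at most $C\|\vartheta_jU_j\|/\|U_j\|$. This includes the Itô terms. To see this, note that the difference of the noise terms has total variance rate at most $C\|\vartheta_jU_j\|^2$, and apply the Cauchy–Schwarz inequality.

It remains to control the nonlinear term. There are two cases.

- If $\max_\mu|j_\mu|\ge R$, equations (4.3) and (4.7) absorb it completely.
- Otherwise, use equation (4.3) with $a=0$ and bound the nonlinear term by $C\|aw_j\|/\|U_j\|$. Let $\bar a$ be the maximum of $a_b$ in the box $\max_\mu|r_\mu|\le2R$. Then $a_b\le\bar a+C\vartheta_j(b)$ for every $b$.

In both cases,

$$
\mathcal L\,V_{\eta_j}(U_j)\ge\lambda_0-C\bar a-C\frac{\|\vartheta_jU_j\|}{\|U_j\|}.\tag{4.8}
$$

We combine these local functions into

$$
\mathcal V=\ln\sum_j\exp V_{\eta_j}(U_j),\qquad\pi_j=\exp[V_{\eta_j}(U_j)-\mathcal V].
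$$

The logarithm of a sum of exponentials is convex, so Itô's formula gives $\mathcal{LV}\ge\sum_j\pi_j\mathcal LV_{\eta_j}$. Equation (4.4) gives $\pi_j\le C\|U_j\|^2/\sum_i\|U_i\|^2$. Therefore

$$
\Big(\sum_j\pi_j\frac{\|\vartheta_jU_j\|}{\|U_j\|}\Big)^2\le C\,\frac{\sum_j\|\vartheta_jU_j\|^2}{\sum_j\|U_j\|^2}\le Ch+C\Omega,\qquad
\Omega=\frac1\theta\sum_{b\in\mathcal F}{\rm e}^{-2\Phi(\mathbf r_b)}|U_b|^2.\tag{4.9}
$$

In the last step we summed over $j$ at fixed $b$. The kernel ${\rm e}^{-2\sqrt h|\mathbf r_b-j|}$ has mass of order $h^{-d/2}$ and mean square radius of order $1/h$. We also used $\sum_b{\rm e}^{-2\Phi}|U_b|^2\ge c\theta$, which follows from the component $v$.

In a stationary state, $\mathcal V$ is integrable, and its drift and variance rate are bounded. Hence $\langle\mathcal{LV}\rangle=0$, and

$$
\lambda_0\le C\langle\bar a\rangle+C\sqrt h+C\langle\Omega\rangle^{1/2}.
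$$

Fix $h$ so that $C\sqrt h\le\lambda_0/4$. The moment bounds of section 3.1 give $\langle\Omega\rangle\le C\theta^{-1}N{\rm e}^{-cn}$. The last term is therefore below $\lambda_0/4$ for $n\ge C\ln(2/\theta)$. Finally, $\langle\bar a\rangle\le CR^dJ$. We arrive at

$$
J\ge\frac{\lambda_0}{2CR^d},
$$

where $R$ depends on neither $N$ nor $\theta$. This proves inequality (2.6).

For $\psi_*=\infty$, use the single weight $\rho={\rm e}^{-h|\mathbf r|}$. The same perturbation estimate gives

$$
\mathcal LV_0(\rho U)\ge\lambda_0-Ch-C\|\rho aw\|/\|\rho U\| .
$$

Fix $h$ small and split the last norm at a radius $R\ge1$. Outside this radius, use $aw=\nabla\psi^3$ and $\|\rho U\|\ge c\sqrt\theta$. The drift is integrable, and stationarity yields

$$
\lambda_0/2\le CR^dJ+C\theta^{-1/2}{\rm e}^{-hR/2}\langle|\psi|^3\rangle .
$$

The third moment is bounded by section 3.1. Taking $R=C\ln(2/\theta)$ completes the proof of (III).

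## 5. Conclusions

We have determined the transition line of an irradiated binary system with mobile dislocations. For $0<g\le g_0$ and any finite $\psi_*$, take first $N\to\infty$ and then $\theta\to0$. The order parameter tends to zero if $\epsilon\ge0$. If $\epsilon<0$, it stays between a positive constant and $|\epsilon|$, so the transition is continuous. It takes place exactly at

$$
D_{\rm b}\,[1-2\sigma^2(1-C_\parallel)]=1.\tag{5.1}
$$

For $1<D_{\rm b}<1+g(1-C_\parallel)$, the alloy decomposes, although it is homogeneous without the ballistic noise. The threshold of the averaged linear equation, of the kind used in references [8, 10], is thus exact for the nonlinear infinite system.

The line does not depend on $\alpha$, $m$ or $e$. The coherency term $\alpha^2$, which appears in the effective temperature of reference [8], is cancelled by the dislocations. This extends the deterministic picture of references [3, 5] to a fluctuating flux. Dislocations do affect the kinetics, through equation (4.6).

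At stronger noise the results are weaker. The bound $J\le\theta/\epsilon$ holds for $\epsilon>0$ and $g\le1$. For $\epsilon<0$ and any $g$, the ratio $J/\theta$ diverges as $\theta\to0$. A reentrant transition at large $\sigma^2$ therefore cannot lead back to a solid solution with $J=O(\theta)$.

Several questions remain open. We have not evaluated $g_0$, and for the uncut quartic potential our lower bound loses a logarithm. The nonlinear results assume constant mobility. Positivity of $J$ does not by itself establish long-range order, and we make no claim about late-stage coarsening or the interface width.

## Appendix A

Schur's theorem states that the entrywise product of positive semidefinite matrices is positive semidefinite [20]. Consequently, for $H\ge0$,

$$
c_-\,\mathbf 1\circ H\le\mathsf C\circ H\le c_+\,\mathbf 1\circ H.\tag{A.1}
$$

The Itô correction to the Stratonovich term $-\nabla^\top(\zeta\nabla\psi)$ is $(g/2)\nabla^\top(\mathsf C\circ\Pi)\nabla\psi$. The matrix $\Pi=\nabla\nabla^\top$ has diagonal entries $2$ and otherwise connects only adjacent bonds. Hence

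$$
\mathsf C\circ\Pi=C_\perp\Pi+(C_\parallel-C_\perp)\operatorname{diag}_\mu(\nabla_\mu\nabla_\mu^\top)+2(1-C_\parallel)\mathbf 1 .
$$

Taking the symbol gives equations (2.3)–(2.5).

## Appendix B

Here $g\le1$ and $-2\le\epsilon<0$. All constants are independent of $g,\epsilon,\eta$. Put $\Lambda=2\lambda(\eta)+\delta\omega^2$. We prove inequality (4.2) and two further facts. The first is

$$
I(k)\equiv\int_0^\infty{\rm e}^{-\Lambda t}\big|[{\rm e}^{tL(k-{\rm i}\eta)}]_{11}\big|^2{\rm d}t\le\frac{C_\delta}{[\omega+K(k)]^2}.\tag{B.1}
$$

The second is that there is a cube $\mathcal B$ of side $c_\delta\min(1,\sqrt\omega)$, lying in $|k|\le C\sqrt\omega$, on which $L(k-{\rm i}\eta)$ has an eigenvalue $\lambda$ with

$$
\operatorname{Re}\lambda\ge\lambda_*\equiv\lambda(\eta)-\delta\omega^2.\tag{B.2}
$$

We use two elementary observations. By triangularization, a $2\times2$ matrix $M$ whose eigenvalues have real parts at most $\lambda$ satisfies $\|{\rm e}^{tM}\|\le(1+2\|M\|t){\rm e}^{\lambda t}$.

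Next, the eigenvalues of $L(p)$ solve

$$
\lambda=-\epsilon K-B-\alpha^2K\,\frac{\lambda+meK}{\lambda+m(1+eK)} .
$$

For $|p|\le p_0$ with $p_0$ small, one root is close to $-m$, the spectral projectors are bounded, and the other root is analytic in $p$, with

$$
\lambda_+(p)=-\epsilon K-B-\alpha^2eK^2+O(|\epsilon||p|^4+|p|^6).\tag{B.3}
$$

*Proof of inequality (4.2).* Equation (3.4) gives $\lambda(0)\ge c\epsilon^2$.

The matrix $L(p)$ is even in $p$. Apply Hadamard's three-lines theorem to $s\mapsto{\rm e}^{tL(k-s\eta)}$ in the strip $|\operatorname{Im}s|\le1$, and let $t\to\infty$. This gives $\lambda(\eta)\ge\lambda(x\eta)$ for $0\le x\le1$.

For small $|\eta|$ and $|\epsilon|$, take $k=\eta$. Then $z_\mu^2=-2{\rm i}\eta_\mu^2+O(|\eta|^4)$, and equation (B.3) gives $\lambda(\eta)\ge|\eta|^4$. Together, these bounds prove inequality (4.2) for bounded $\eta$.

For large $\eta$, choose $k_\mu=\pm\pi/2$ so that $z_\mu^2=2-2{\rm i}|\sinh\eta_\mu|$. With $S=2\sum_\mu|\sinh\eta_\mu|$, which is of order $\omega$, we find

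$$
2\lambda(\eta)\ge\operatorname{Re}\operatorname{tr}L\ge S^2/2-CS .
$$

This covers the remaining case.

*Proof of (B.1) and (B.2) for $\omega\ge\omega_0$.* Let $\omega_0>0$ be any fixed number. After the substitution $u\to\omega^2u$, the entries of $L/\omega^2$ and their $k$-derivatives are bounded. The exponential estimate above gives $I\le C_\delta/\omega^2$, which implies (B.1). The eigenvalues of $L/\omega^2$ are uniformly continuous in $k$, which gives (B.2).

*Proof for $\omega<\omega_0$, with $\omega_0$ small.* At $\epsilon=\eta=0$ and $|k|\ge p_0/2$, the matrix $L$ describes the gradient flow of a positive definite form. Its eigenvalues are at most $-c$. Such a bound persists for small $\omega$, so $I\le C$ in this region.

For $|k|<p_0/2$, the bounded projectors give

$$
I\le\frac C{\Lambda-2\operatorname{Re}\lambda_+}+C .
$$

If $K(k)\ge M_0\omega$ with $M_0$ large, equation (B.3) gives $\operatorname{Re}\lambda_+\le-K(k)^2/4$. If $K(k)\le M_0\omega$, the denominator is at least $\delta\omega^2$. This proves (B.1).

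Since $\lambda(\eta)>0$, the maximum is attained in the region $K(k)\le M_0\omega$. There $\lambda_+=O(\omega^2)$ on a complex neighbourhood of size $\sqrt\omega$. By Cauchy's estimate, its gradient is $O(\omega^{3/2})$. This proves (B.2).

## Appendix C

Write the linear system with generator $\mathcal L_\eta$ as

$$
{\rm d}U=L_\eta U\,{\rm d}t+\sum_\kappa A_\kappa U\,{\rm d}W_\kappa ,
$$

with independent standard Wiener processes $W_\kappa$. On quadratic forms $Q$, we have $\mathcal L_\eta=\mathcal D+\mathcal K$. Here $\mathcal D$ is the derivative along the drift, and

$$
\mathcal KQ(U)=\sum_\kappa Q(A_\kappa U)=g\,w\cdot(\mathsf C\circ H_Q)w+g\,v\cdot(\mathbf 1\circ H_Q)v .
$$

The matrix $H_Q$ represents the form $\beta\mapsto Q(\Pi_\eta\beta,0,0)$ on bond fields. Both $\mathcal K$ and

$$
\mathcal R=(\Lambda-\mathcal D)^{-1}=\int_0^\infty{\rm e}^{-\Lambda t}{\rm e}^{t\mathcal D}\,{\rm d}t
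$$

preserve positivity of forms. Take $\delta$ small enough that $\lambda_*\ge\lambda(\eta)/2$.

**The unstable modes.** For $k\in\mathcal B$, choose an eigenvalue $\lambda$ satisfying (B.2). Its left eigenvector is $(1,l)$, with $l=1/[\lambda+m(1+eK)]$. The denominator cannot vanish: the characteristic equation would then force $K=0$ and $\lambda=-m$. By compactness, $l$ is bounded for bounded $\eta$.

Using the unitary Fourier transform, define

$$
X=\sum_{k\in\mathcal B}\sum_\mu|\hat w_\mu(k)+l(k)\hat u_\mu(k)|^2,\qquad T=\mathcal KX .
$$

Then $\mathcal DX\ge2\lambda_*X$. The diagonal entries of $H_X$ on bonds of direction $\mu$ are

$$
q_\mu=N^{-1}\sum_{k\in\mathcal B}|z_\mu|^2\sum_{\mu'}|z_{\mu'}|^2 .
$$

Put $\|\beta\|_q^2=\sum_\mu q_\mu\|\beta_\mu\|^2$ and $E=\|w\|_q^2+\|v\|_q^2$. By equation (A.1),

$$
gc_-E\le T\le gc_+E.\tag{C.1}
$$

Thus every gradient, whatever its wavelength, feeds the unstable modes through the noise.

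**The feedback.** Let $\nu$ be the fraction of wave vectors in $\mathcal B$. For $n\ge n_0(\epsilon,\delta)$, we have $\nu\ge c|\epsilon|^{d/2}$. Put $\omega_\mu=\min(1,\omega)+\sinh^2(\eta_\mu/2)$, so that $\sum_\mu\omega_\mu$ is comparable with $\omega$. The identity

$$
|z_\mu|^2=4\sin^2(k_\mu/2)+4\sinh^2(\eta_\mu/2)
$$

gives three bounds, with constants independent of $g,\epsilon,\eta,N$:

- $|z_\mu|^2\le C\omega_\mu$ on $\mathcal B$;
- $|z_\mu|^2\ge c\,\omega_\mu$ for all $\mu$ simultaneously on a fixed fraction of $\mathcal B$, obtained by removing thin slabs around $k_\mu=0$;
- $|z_\mu|^2\le C\omega_\mu[\omega+K(k)]/\omega$ for all $k$.

The first two show that $q_\mu$ is comparable with $\nu\omega\omega_\mu$. In particular, $q_\mu\le C\nu\omega^2$.

The symbols of $H_X$ and $H_{\mathcal RE}$ are positive $d\times d$ matrices, so each is bounded by $d$ times its diagonal. For $H_X$, the diagonal is at most $C\omega\omega_\mu$. For $H_{\mathcal RE}$, equation (B.1) and the third bound give

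$$
I(k)\,|z_\mu|^2\sum_{\mu'}q_{\mu'}|z_{\mu'}|^2\le C_\delta\,\nu\omega\omega_\mu .
$$

Therefore

$$
H_X\le C\nu^{-1}\operatorname{diag}(q_\mu),\qquad H_{\mathcal RE}\le C_\delta\operatorname{diag}(q_\mu),\qquad\mathcal{KR}E\le C_\delta\,gE.\tag{C.2}
$$

Choose $g_0(\delta)<1$ so that $C_\delta g_0\le c_-/(2c_+)$. This choice is independent of $\epsilon$ and $\eta$. The series

$$
Y=\sum_{i\ge0}\mathcal R(\mathcal{KR})^iT
$$

then converges. Equations (C.1) and (C.2) give

$$
\mathcal L_\eta Y=\Lambda Y-T,\qquad\mathcal KY\le T,\qquad gc_-\mathcal RE\le Y\le2gc_+\mathcal RE.\tag{C.3}
$$

For bounded $\eta$, the form $\mathcal RE$ is comparable with $\|U\|^2$ uniformly in $N$. The upper bound follows from $\Lambda-2\lambda(\eta)\ge\delta\epsilon^2$. For the lower bound, note that $L_{12}=1$, so $\int_0^1|\hat w(t)|^2{\rm d}t$ is positive definite in the initial values $(\hat w,\hat u)$. This is uniform in $k$ and bounded $\eta$ by compactness.

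**The Lyapunov function.** Define

$$
Z=X+4Y,\qquad V_\eta=\ln Z+408\ln(Z/Y).\tag{C.4}
$$

The bounds (4.4) follow because $Y$ and $Z$ are comparable with $\|U\|^2$.

Put $s=4Y/Z\in(0,1]$ and $\tau=T/Y$. Using the bilinear forms associated with $X$ and $Y$, set

$$
x_\kappa=2X(U,A_\kappa U)/Z,\qquad y_\kappa=2Y(U,A_\kappa U)/Y .
$$

The Cauchy–Schwarz inequality and equation (C.3) give $|x|^2\le s(1-s)\tau$ and $|y|^2\le4\tau$. Since $\mathcal L_\eta Z\ge2\lambda_*Z-3T$, Itô's formula yields

$$
\begin{aligned}
\mathcal L_\eta\ln Y&=\Lambda-\tau-\tfrac12|y|^2,\\
\mathcal L_\eta\ln Z&\ge2\lambda_*-\tfrac34s\tau-\tfrac12|x+sy|^2\ge2\lambda_*-5\tau .
\end{aligned}
$$

Subtract the first line from the first inequality of the second. We use

$$
1-\tfrac34s-\tfrac12s(1-s)\ge\tfrac14+\tfrac14(1-s),\qquad\tfrac12(1-s^2)\ge s(1-s),\qquad\tau\ge\tfrac14|y|^2 .
$$

Minimizing the resulting quadratic expression in $\sqrt{1-s}\,|y|$, we obtain

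$$
\begin{aligned}
\mathcal L_\eta\ln(Z/Y)+\Lambda-2\lambda_*
&\ge\frac\tau4+(1-s)\Big(s+\frac1{16}\Big)|y|^2-s^{3/2}\sqrt{(1-s)\tau}\,|y|\\
&\ge\frac\tau4\Big(1-\frac{s^3}{s+1/16}\Big)\ge\frac\tau{68}.
\end{aligned}
$$

Since $\Lambda-2\lambda_*=3\delta\omega^2$, it follows that

$$
\mathcal L_\eta V_\eta\ge2\lambda(\eta)-1226\,\delta\omega^2+\tau.\tag{C.5}
$$

Finally, let $\mathcal N=(\Pi_\eta(aw),0,0)$. By equations (C.1)–(C.3),

$$
X(\mathcal N)+4Y(\mathcal N)\le C\|aw\|_q^2\le C\,T\max_ba_b^2 .
$$

Here $C$ depends on $\epsilon$ and $g$, but not on $\eta$ or $N$. The Cauchy–Schwarz inequality and $Z\ge4Y$ then give

$$
|V_\eta'\cdot\mathcal N|\le C\sqrt\tau\,\max_b|a_b|\le\tau+C_*\max_ba_b^2 .
$$

Combining this with equation (C.5) proves inequality (4.3).
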